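\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}{Setting}[section]
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddc}{\mathrm{dd}^c}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Radii of convergence of direct images]{The radii of convergence of the direct image of a $p$-adic connection}
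\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all the spectral radii of convergence of the Gauss--Manin connection of an algebraic connection on a family of punctured lines over a $p$-adic field, in terms of Laplacians of radii on the Berkovich fibre. No hypothesis is made on solvability, exponents or ramification. We deduce that, for every morphism of smooth varieties of any dimensions, the radii of a holonomic module along curves determine those of its direct image. Bojkovi\'c and Poineau had proved this for finite morphisms of curves. As an application, the radii determine the index of a connection on an affinoid domain of any dimension, after a generic exponential twist.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a complete non-archimedean field of characteristic $0$ and residue characteristic $p>0$. Let $f:X\to Y$ be a morphism of smooth $k$-varieties and let $M$ be a vector bundle with integrable connection on $X$. Integrating the solutions of $M$ along the fibres of $f$ produces new differential equations, the Gauss--Manin connections, which together form the direct image $f_+M$. Most equations of arithmetic interest arise in this way. We ask on which discs their solutions converge.

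On a single curve, radii of convergence are well understood. They are continuous and controlled by a locally finite graph (see \cite{Bal,Pul,PP2,Ked15}). J.~Poineau and A.~Pulita showed in \cite{PPpot} that, for the first radius, this follows from potential theory. The derivatives of the radii compute the index of the equation, by work of P.~Robba, G.~Christol, Z.~Mebkhout, Poineau and Pulita (see \cite{Rob85,CM,PP5}). To carry this theory to higher dimension by fibring in curves, one has to know what the radii become under direct image. V.~Bojkovi\'c and Poineau answered this for finite morphisms of curves in \cite{BP}. Christol and Mebkhout have proposed a relative theory as a step towards partial differential equations (see \cite{CM22}). To our knowledge, no general formula has been published in positive relative dimension.

We first treat a family of punctured lines. Let $U$ be its fibre over a point of type~2 of a base curve, and let $\Gamma\subset U^\an$ be a tree that controls the radii of $M$ along the fibre. Around each vertex $\xi$ of $\Gamma$, we cut $M$ into pieces $M_{\xi,\rho}$ according to the radius $\rho$ in the direction of the \emph{base}. Let $h(M_{\xi,\rho})$ be the height of the convergence polygon of such a piece in the direction of the \emph{fibre}, and let $\mu(\cdot)$ denote the sum of the Dirac masses at the radii of a module. When $\Gamma$ is spanned by rational points, our formula reads
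\[
\mu\big(H^1(U,M)\big)-\mu\big(H^0(U,M)\big)=\sum_{\xi,\rho}\Big(\ddc h(M_{\xi,\rho})(\xi)+\rk(M_{\xi,\rho})\,(\mathrm{val}_\Gamma(\xi)-2)\Big)\,\delta_\rho .
\]
Thus each unit of mass of the Laplacian accounts for one radius of the Gauss--Manin connection. Theorem~\ref{thm:A} gives the formula in general, when the vertices may be wildly ramified over the base.

Since the formula carries no hypothesis, it can be iterated. This gives our main result, theorem~\ref{thm:B}: \emph{if two holonomic modules on $X$ have the same radii along every curve, then so do their direct images by any morphism $f$.} In theorem~\ref{thm:C}, we deduce a form of Robba's principle, that the radii determine the index, which holds in every dimension.

The proof runs as follows. We would like to decompose the cohomology of $U$ along $\Gamma$, but Liouville exponents may make the cohomology of an edge infinite-dimensional. We therefore twist $M$ by $g^\alpha$, where $g$ is an equation of the punctures and $\alpha$ is small but not in $\Q_p$. The edges become acyclic, and the radii of the algebraic cohomology move only slightly. Near a vertex, we bound the powers of the horizontal derivation and of its inverse, and these bounds pass to the cohomology. To iterate, we must recover the joint distribution of the vertical and horizontal radii from radii along curves. We do this by restricting to generic lines.

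Three limitations should be kept in mind. We only consider spectral radii, so we do not distinguish between solutions that converge on the whole generic disc. Direct images are taken in the Grothendieck group. Finally, theorem~\ref{thm:C} concerns the index after a generic exponential twist. The untwisted index may fail to exist, already on a disc, and we prove nothing about it.

\begin{setting}
The invariants below do not change when $k$ is enlarged. We assume from now on that $k$ is algebraically closed and that $|k^\times|=\R_{>0}$. We set $\omega=|p|^{1/(p-1)}$. Varieties are smooth and quasi-projective, and connections are integrable and of finite rank. Symbols such as $g^\alpha$ or $\exp(g)$ denote the rank one connections generated by these expressions.
\end{setting}

\section{Definitions}

\subsection{Spectral radii}

Let $H$ be a complete valued extension of $k$ with a derivation $\partial$ such that $|\partial^m/m!|\le R^{-m}$ for all $m$. Let $(V,\nabla)$ be a differential module over $H$. For $r\in(0,R]$, set
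\[
V[\partial,r]=\big\{v\in V \ \big|\ \limsup_m|\nabla^mv/m!|^{1/m}\le 1/r\big\}.
\]
This is a differential submodule. It is stable under every bounded additive operator that commutes with $\nabla$.

By a \emph{Gauss field}, we mean a finite unramified extension of the completion of $k_1(t)$ for the Gauss norm, where $k_1$ is a complete extension of $k$. We endow it with $\partial_t=\mathrm d/\mathrm dt$, so that $R=1$. A differential module over a Gauss field decomposes as $V=\bigoplus_{\rho\in(0,1]}V_\rho$, with $V[\partial_t,r]=\bigoplus_{\rho\ge r}V_\rho$ (see \cite[\S10.6]{Ked10}). We say that $V_\rho$ is \emph{pure} of radius $\rho$, and we call $V_1$ the \emph{solvable part}.

\begin{definition}
The \emph{radii} of $V$ are the numbers $\rho$, counted $\dim V_\rho$ times. We set
\[
\mu(V)=\sum_\rho\dim(V_\rho)\,\delta_\rho\qquad\text{and}\qquad h(V)=-\sum_\rho\dim(V_\rho)\log\rho .
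\]
\end{definition}

These are the radii of convergence of the solutions on the generic unit disc. The measure $\mu$ is additive in exact sequences, and invariant under duality and extension of the constants. If $V$ is pure of radius $\rho$ and $V'$ has rank one and radius $\rho'\ne\rho$, then $V\otimes V'$ is pure of radius $\min(\rho,\rho')$.

Let $z$ be a point of type~2 of a curve over an algebraically closed field. Then $\Hs(z)$ is a Gauss field for any $t$ whose reduction is a separating element, and the radii do not depend on $t$. We write $\mu_z$ for the corresponding measure. Over other fields, radii and distances are computed after passing to the completed algebraic closure. Points of type~3 or~4 become of type~2 over a larger field, so they need no separate treatment.

\subsection{Radii along curves}

Let $K_0(X)$ be the Grothendieck group of holonomic $\mathscr D$-modules on a variety $X$. A morphism $f$ induces a direct image $f_+$ and a derived inverse image $f^*$ on these groups (see \cite{HTT}). On a curve, a holonomic module is generically a connection, so $\mu_z$ is defined on $K_0$.

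\begin{definition}
A class $\Ms\in K_0(X)$ is \emph{negligible} if $\mu_z(\gamma^*\Ms)=0$ for every algebraically closed complete extension $L$ of $k$, every smooth $L$-curve $C$, every morphism $\gamma:C\to X_L$ and every $z\in C^\an$ of type~2. Two classes \emph{have the same radii} if their difference is negligible.
\end{definition}

Negligible classes are clearly stable under inverse image and extension of scalars.

\subsection{Families of punctured lines}\label{sec:family}

Let $K=\Hs(z)$, where $z$ is a point of type~2 of a $k$-curve, with its derivation $\partial_t$. Let $g\in K[x]$ be monic and non-constant, $Z$ its set of zeros and $U=\A^1_K\setminus Z$. Let $M$ be a free $\Os(U)$-module with commuting operators $\nabla_x$ and $\nabla_t$ over $\partial_x$ and $\partial_t$. The kernel $H^0(U,M)$ and the cokernel $H^1(U,M)$ of $\nabla_x$ are finite-dimensional over $K$, and $\nabla_t$ induces the Gauss--Manin connection on them. We set
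\[
\mu(U,M)=\mu\big(H^0(U,M)\big)-\mu\big(H^1(U,M)\big).
\]
We use the same notation for the analytic cohomology of an open subset of $U^\an$ when it is finite-dimensional. By Cartan's formula, the Gauss--Manin connection may be computed with any \'etale coordinate in place of $x$.

The radii of $(M,\nabla_x)$ on the $K$-curve $U^\an$ are called \emph{vertical}. From now on, $h$ is the height of the vertical radii, viewed as a function of the point.

Let $\Gamma\subset U^\an$ be the tree spanned by $Z\cup\{\infty\}$. It is the preimage under $g$ of the path from $0$ to $\infty$. The function $|g|$ is non-constant on each edge of $\Gamma$, and constant on each connected component of $U^\an\setminus\Gamma$. These components are virtual open discs.

\begin{definition}
The set $Z$ is \emph{admissible} if, on each component $B$ of $U^\an\setminus\Gamma$, the radii of convergence of the solutions of $(M,\nabla_x)$, measured inside $B$, are constant.
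\end{definition}

By the finiteness theorem (see \cite{Pul,PP2}, and \cite{Ked15,Ked16} for points of type~4), $Z$ becomes admissible after adding finitely many closed points, and stays so if more are added. These points may be moved slightly. Adding a point $a$ subtracts $\mu(M_{|a})$ from $\mu(U,M)$, by the Gysin sequence, so nothing is lost in assuming that $Z$ is admissible.

We fix a non-empty finite set $S\subset\Gamma$ of \emph{vertices} such that the components of $\Gamma\setminus S$ are skeletons of virtual annuli on which the vertical radii are $\log$-affine.

\subsection{Local indices}\label{sec:local}

Let $\eta$ be the Gauss point of the line over $K$ with coordinate $w$. Let $\Os_\eta$ be its local ring, which is a field, and let $E=\Hs(\eta)$. Extend $\partial_t$ by $\partial_tw=0$. Then $(E,\partial_t)$ is a Gauss field.

Let $G$ be a finite-dimensional $\Os_\eta$-vector space with commuting operators $\nabla_w$ and $\nabla_t$. The radii of $(G\otimes E,\nabla_t)$ are called \emph{horizontal}. We will see in lemma~\ref{lem:filtration} that the filtration by the subspaces $(G\otimes E)[\partial_t,r]$ comes from a filtration of $G$. Its graded pieces $G_\rho$ are therefore connections on a neighbourhood of $\eta$.

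\begin{definition}
A \emph{chart} at $\xi\in S$ is a polynomial $w\in K[x]$ that sends $\xi$ to $\eta$ and such that $g\in K[w]$.
\end{definition}

One may always take $w=g/c$, with $c\in k$ and $|c|=|g(\xi)|$. If $Z\subset K$, one may take $w$ of degree~1. Given a chart, we view the stalk $M_\xi$ as a module $G$ over $\Os_\eta$ and set $M_{\xi,\rho}=G_\rho$.

Let $\Sigma$ be a finite Galois-stable set of geometric branches out of $\eta$. Set
\begin{equation}\label{eq:chi}
\chi_\xi(\rho)=(2-\#\Sigma)\,\rk(M_{\xi,\rho})-\sum_{b\in\Sigma}\partial_b\,h(M_{\xi,\rho}),
\end{equation}
where $\partial_b$ is the derivative along $b$, away from $\eta$. Let $\Bs_\xi$ be the finite set of components of $U^\an\setminus\Gamma$ with boundary $\xi$ whose branch is sent into $\Sigma$ by $w$.

\section{The results}

\subsection{Statement}

\begin{theorem}\label{thm:A}
Assume that $Z$ is admissible. At each $\xi\in S$, choose a chart and a sufficiently large set $\Sigma$. Then
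\[
\mu(U,M)=\sum_{\xi\in S}\Big(\sum_\rho\chi_\xi(\rho)\,\delta_\rho+\sum_{B\in\Bs_\xi}\mu\big(H^0(B,M)\big)\Big).
\]
\end{theorem}

The terms $\mu(H^0(B,M))$ are also given by horizontal radii of $M$ (see lemma~\ref{lem:H0}). When the punctures are rational, they cancel against the branches outside $\Gamma$.

\begin{corollary}\label{cor:split}
Assume that $Z\subset K$ is admissible and use charts of degree~1. Let $\ddc$ denote the sum of the outer derivatives along $\Gamma$. Then
\[
-\mu(U,M)=\sum_{\xi\in S}\sum_\rho\Big(\ddc h(M_{\xi,\rho})(\xi)+\rk(M_{\xi,\rho})\,(\mathrm{val}_\Gamma(\xi)-2)\Big)\,\delta_\rho .
\]
\end{corollary}

\begin{theorem}\label{thm:B}
Let $f:X\to Y$ be a morphism of varieties. If $\Ms,\Ms'\in K_0(X)$ have the same radii, then so do $f_+\Ms$ and $f_+\Ms'$.
\end{theorem}

For the last statement, let $\varphi=(\varphi_1,\dots,\varphi_n):X\to\A^n$ be a finite morphism and let $V\subset X^\an$ be the preimage of the closed unit polydisc. Every Weierstrass domain of an affine variety is of this form. Let $\Omega$ be the completion of $k(\lambda_1,\dots,\lambda_n)$ for the Gauss norm with $|\lambda_i|=\omega$. For a connection $M$ on $X$, let $H^i_\lambda(V,M)$ be the de Rham cohomology of $M\otimes\exp(\sum_j\lambda_j\varphi_j)$ with coefficients in the overconvergent functions on $V_\Omega$.

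\begin{theorem}\label{thm:C}
The spaces $H^i_\lambda(V,M)$ are finite-dimensional over $\Omega$. If $M$ and $M'$ have the same radii, then
\[
\sum_i(-1)^i\dim H^i_\lambda(V,M)=\sum_i(-1)^i\dim H^i_\lambda(V,M').
\]
\end{theorem}

Apart from \cite{BP}, the closest earlier results are the following.
\begin{enumerate}[\it i)]
\item Theorem~\ref{thm:A} is a stationary phase formula. Such formulas were proved by G.~Laumon for the $\ell$-adic Fourier transform \cite{Lau}, and by T.~Abe and A.~Marmora for the Fourier transform of arithmetic $\mathscr D$-modules with Frobenius structure \cite{AM}. C.~Roucairol described the formal structure of direct images of exponential type \cite{Rou}.
\item Theorems~\ref{thm:B} and~\ref{thm:C} are modelled on the theorem of P.~Deligne and L.~Illusie that \'etale sheaves with the same wild ramification have the same Euler characteristic \cite{Ill}, and on its refinements \cite{Vid,SY,Yat,Kat}. Those proofs use finite monodromy groups, which a general connection does not have.
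\item The finiteness in theorem~\ref{thm:C} is a form of B.~Dwork's dual theory. The new point is the second assertion.
\end{enumerate}

\begin{example}
Let $p\ne2$, $\sqrt t\in K$ and $M=\exp(a(x+t/x))$, with $a\in k$ and $\rho=\omega/|a|<1$. The set $Z=\{0,\pm\sqrt t\}$ is admissible. At the Gauss point, the derivatives of $h$ are $1,1,-2,-2$, so the contribution is $0$. Each of the points $|x\mp\sqrt t|=\rho^{1/2}$ contributes $2\delta_\rho$ to $-\mu(U,M)$. Filling in the punctures $\pm\sqrt t$ leaves $2\delta_\rho$, the radii of the Bessel equation.

For a wild example, let $M$ be trivial and $g=x^p-t$. There is one vertex, where $|g|=\omega^p$, and we may take $\Sigma=\{0,\infty\}$. The piece $M_{\xi,\omega^p}$ is spanned by $x,\dots,x^{p-1}$. Its height has derivative $p-1$ towards $\infty$ and $0$ towards $0$. We find $\mu(U,M)=-(p-1)\delta_{\omega^p}$, as predicted by the formula for Frobenius descendants.
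\end{example}

\begin{example}
Let $\varpi$ be a closed 1-form on $X$ and let $c\in\Z_p^\times$. A solution $y$ of $\mathrm d+\varpi$ on an open disc with $y(0)=1$ satisfies $|y-1|<1$, so $y^c$ converges on the same disc. By theorem~\ref{thm:B}, the direct images of $\mathrm d+\varpi$ and $\mathrm d+c\varpi$ by any morphism have the same radii.
\end{example}

\subsection{Tools from the theory on curves}

We first record the two known theorems on which we rely.

\begin{theorem}[{\cite{BP}}]\label{thm:BP}
Let $\psi$ be a finite \'etale morphism of curves over an algebraically closed field, $y$ a point of type~2 and $V$ a differential module over $\Hs(y)$. The radii of $V$ over $\Hs(\psi(y))$ depend only on $\psi$, $y$ and the radii of $V$ over $\Hs(y)$. The dimension of the solvable part is multiplied by the separable degree of the residual extension.
\end{theorem}

A connection on an annulus whose radii are $\log$-affine along the skeleton splits according to these radii. Its \emph{Robba part} is the summand whose radii are identically~1.

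\begin{theorem}[{\cite{CM,PP5}, see also \cite{Ked16}}]\label{thm:index}
Let $W$ be the complement of $d\ge1$ disjoint closed discs in the projective line and let $F$ be a connection on a neighbourhood of its closure. Assume that, at each end $b$ of $W$, the Robba part of $F$ is a direct sum, possibly zero, of modules $y^a$, where $y$ is a coordinate and $a\in\Z_{(p)}$. Then the de Rham cohomology of $F$ on $W$ is finite-dimensional, with index
\[
(2-d)\rk(F)-\sum_b\partial_b\,h(F),
\]
the derivatives being taken outwards.
\end{theorem}

Near a singularity of an algebraic connection, the derivative of $h$ towards the singularity is the formal irregularity (see \cite{PP5,Ked16}). Deligne's formula for the algebraic index \cite[II.6.21]{Del} therefore has the same shape.

\medskip

We will use Frobenius in the following form. Let $K$ be any Gauss field, $\theta=t\partial_t$ and $q$ a power of $p$. Let $K_q$ be the maximal unramified extension, inside $K$, of the completion of $k_1(t^q)$. Then $K=\bigoplus_{0\le j<q}t^jK_q$, and $\theta$ has norm $|q|$ on $K_q$.

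For $c>0$, let $n=n(c)$ be the smallest power of $p$ with $|n|<c$, and set
\[
\varrho(c)=\omega\,\big(c\,|(n-1)!|\big)^{-1/n},\qquad \varrho(0)=1 .
\]
The map $\varrho$ is a decreasing homeomorphism from $[0,\infty)$ to $(0,1]$. For $\lambda\in k$, the module $t^\lambda$ has radius $\varrho(\dist(\lambda,\Z))$ (see \cite[IV.7.3]{DGS}).

\begin{lemma}\label{lem:frob}
Let $V$ be a differential module over a Gauss field $K$ and let $c>|q|$. Set $V_{<c}=\{v\in V\mid \limsup_m|\nabla_\theta^mv|^{1/m}<c\}$.
\begin{enumerate}[\it i)]
\item Over $K_q$, we have a decomposition $V=V_{<c}\oplus V_{\ge c}$. In suitable bases, the matrices $A$ and $D$ of $\nabla_\theta$ on the two summands satisfy $|A|<c$ and $|D^{-1}|\le1/c$.
\item The dimension of $V_{<c}$ over $K_q$ is $q/n(c)$ times the number of radii of $V$ that exceed $\varrho(c)$.
\item The radii of $V$ depend continuously on the matrix of $\nabla_t$.
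\end{enumerate}
\end{lemma}

\begin{proof}
Over $K_q$, the spectral norms of $\nabla_\theta$ that exceed $|q|$ are the absolute values, exceeding $|q|$, of the roots of the polynomial attached to a cyclic vector, and $V$ splits accordingly (see \cite[\S\S6.5--6.6]{Ked10}). Rescaling a cyclic basis of each summand gives \textit{i)}.

Choose $\lambda_i\in k$ such that $\bigoplus_i t^{\lambda_i}$ has the same radii as $V$. By \cite[theorem~10.5.1]{Ked10}, the two modules also have the same radii over $K_q$. Hence $\dim V_{<c}$ is the number of pairs $(i,j)$ with $0\le j<q$ and $|\lambda_i+j|<c$. For a given $i$, there are $q/n(c)$ such $j$ if $\dist(\lambda_i,\Z)<c$, and none otherwise. This is \textit{ii)}.

Under a small perturbation, a cyclic vector over $K_q$ stays cyclic and its polynomial moves continuously. So $\dim V_{<c}$ is unchanged if no root has absolute value $c$. Now \textit{iii)} follows from \textit{ii)}, since $q$ is arbitrary.
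\end{proof}

\subsection{Horizontal radii around the Gauss point}\label{sec:gauss}

We return to the notation of section~\ref{sec:local}. Given $q$ and a set $\Sigma$ containing $\infty$, choose a monic $Q\in K_q^\circ[w]$ whose reduction vanishes exactly on $\Sigma\setminus\{\infty\}$. For small $\eps>0$, set
\[
W_\eps=\{|w|\le e^\eps,\ |Q|\ge e^{-\eps}\}\qquad\text{and}\qquad W_\eps^-=\{|w|<e^\eps,\ |Q|>e^{-\eps}\}.
\]
As $\Sigma$ and $\eps$ vary, these sets form a basis of neighbourhoods of $\eta$. The skeleton $\Lambda_\eps$ of $W_\eps$ is a star centred at $\eta$. It is in bijection with the corresponding skeleton over $K_q$, because $K/K_q$ is residually purely inseparable.

For $\zeta\in\Lambda_\eps$, we have
\begin{equation}\label{eq:taylor}
|\partial_t^m/m!|\le e^{m\eps}\quad\text{on }\Hs(\zeta).
\end{equation}
This is clear on the branch towards $\infty$. On another branch, let $P$ be a monic lift of the corresponding irreducible polynomial. For $f=\sum_i f_iP^i$ with $\deg f_i<\deg P$, we have $|f(\zeta)|=\max_i|f_i(\eta)|\,|P(\zeta)|^i$. Since $|P(\zeta)|\ge e^{-\eps}$, the bound holds for $P$ and for the $f_i$. It extends to polynomials and to fractions by the Leibniz rule. The same argument over $K_q$ gives $|\theta|\le|q|e^\eps$ there.

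The next lemma is a variant of the decomposition theorem of Dwork and Robba \cite{DR}, for a derivation that is transverse to the curve.

\begin{lemma}\label{lem:filtration}
For each $r\in(0,1)$, the sum of the pure summands of $(G\otimes E,\nabla_t)$ of radius $>r$ comes from a subspace $G_{>r}$ of $G$, stable under $\nabla_t$ and $\nabla_w$.
\end{lemma}

\begin{proof}
Set $V=G\otimes E$, write $r=\varrho(c)$ and choose $q$ with $|q|<c$. View $G$ as a module on the line over $K_q$, and approximate the basis of lemma~\ref{lem:frob}, \textit{i)}, by a basis of $G$. The matrix of $\nabla_\theta$ is then $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, with $|A|,|B|,|C|<c$ and $|D^{-1}|\le1/c$ at $\eta$. On a small $W_\eps$, the norms of $A$, $B$, $C$ and $\theta$ are less than $\|D^{-1}\|^{-1}$. Hence
\[
Y\longmapsto D^{-1}\big(YA+YBY-C-\theta(Y)\big)
\]
is a contraction of the unit ball of matrices over $W_\eps$. The graph of its fixed point is stable under $\nabla_\theta$, which acts on it through $A+BY$. At $\eta$, this matrix has norm $<c$. So the graph spans a subspace of $V_{<c}$, and it has the same dimension. Thus $V_{<c}$ has a basis in $G$.

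By lemma~\ref{lem:frob}, \textit{ii)}, the $E$-span of $V_{<c}$ lies in the sum of the summands of radius $>r$, and the quotient has no radius $>r$. The two spaces are therefore equal. This sum is stable under $\nabla_t$ and $\nabla_w$, and so is its intersection with $G$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Assume that $G$ is pure of horizontal radius $\rho$. Fix a basis of $G$, and take $q$ and $\Sigma$ large enough. For every $\delta>0$ and every small enough $\eps$, there is a constant $C$ with the following properties.
\begin{enumerate}[\it i)]
\item For $\zeta\in\Lambda_\eps$ and $m\ge0$, we have $|\nabla_t^m|\le C(\omega e^\delta/\rho)^m$ on the fibre $G(\zeta)$.
\item If $\rho<1$, then $\nabla_t$ is bijective on $G(W_\eps^-)$ and on these fibres, where $|\nabla_t^{-m}|\le C(\rho e^\delta/\omega)^m$.
\end{enumerate}
This remains true after adding to $\nabla_t$ a small enough function on $W_\eps$. If the cokernel of $\nabla_w$ on $G(W_\eps^-)$, or that of such a small integrable twist, is finite-dimensional, then its radii lie in $[\rho e^{-\delta},\rho e^\delta]$.
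\end{lemma}

\begin{proof}
Let $A_m$ be the matrix of $\nabla_t^m/m!$ in the basis. Then
\[
\nabla_t^m=m!\sum_{j\le m}A_{m-j}\,\partial_t^j/j!\qquad\text{and}\qquad |A_m(\eta)|=O\big((e^{\delta/2}/\rho)^m\big).
\]
Since $|m!|^{1/m}$ tends to $\omega$, there is one $m\ge1$ with $|m!|\max_{j\le m}|A_j(\eta)|<(\omega e^\delta/\rho)^m$. By continuity and \eqref{eq:taylor}, the inequality $|\nabla_t^m|<(\omega e^\delta/\rho)^m$ holds on $\Lambda_\eps$ for small $\eps$, and survives a small perturbation. Taking powers gives \textit{i)}.

Let $\rho=\varrho(c)<1$ and $|q|<c$. By lemma~\ref{lem:frob}, $G$ has a basis over $K_q$ in which the matrix $D$ of $\nabla_\theta$ satisfies $|D^{-1}(\eta)|\le1/c$. This basis does not depend on $\delta$, and the norms it defines on $\Lambda_\eps$ are uniformly equivalent to the previous ones. Choose $c'\in(|q|,c)$ with $\varrho(c')\le\rho e^\delta$. For small $\eps$, we have $|D^{-1}|\le1/c'$ and $|\theta|<c'$ on $\Lambda_\eps$, also after a small perturbation. If $q$ divides $j$, a geometric series then inverts $\nabla_\theta-j=D+\theta-j$, and the inverse has norm at most $1/c'$.

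Since $\nabla_\theta-j=t^j\nabla_\theta t^{-j}$, all the operators $T_j=(\nabla_\theta-j)^{-1}$, $j\in\Z$, exist. They commute. Grouping the indices by their classes modulo $q$, we see that any product of $l$ of them has norm at most $C_1c'^{\,-l}$, with $C_1$ independent of $l$ and $\zeta$. Let $n=n(c')$. Partial fractions give
\[
T_iT_{i+1}\cdots T_{i+n-1}=\frac1{(n-1)!}\sum_{j=0}^{n-1}(-1)^{n-1-j}\binom{n-1}{j}T_{i+j}.
\]
As $t^{ln}\nabla_t^{ln}=\prod_{0\le j<ln}(\nabla_\theta-j)$, we obtain
\[
|\nabla_t^{-ln}|\le C_2\big(c'|(n-1)!|\big)^{-l}=C_2\big(\varrho(c')/\omega\big)^{ln},
\]
which gives \textit{ii)}.

Finally, if the cokernel is finite-dimensional, the image of $\nabla_w$ in the Fr\'echet space $G(W_\eps^-)$ is closed. The supremum norm on some $W_{\eps'}$, with $\eps'<\eps$, then induces a norm on the cokernel. Since $\nabla_t$ and its inverse commute with $\nabla_w$, the bounds hold for this norm, and they confine the radii to the stated interval.
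\end{proof}

\subsection{Proof of theorem~\ref{thm:A}}

For $\alpha\in k$, set $M_\alpha=M\otimes g^\alpha$. Limits of measures are taken in the weak sense.

\begin{lemma}\label{lem:limit}
As $\alpha$ tends to $0$ outside a countable subset of $k$, the measure $\mu(U,M_\alpha)$ tends to $\mu(U,M)$.
\end{lemma}

\begin{proof}
Let $\Delta=Z\cup\{\infty\}$. By \cite[II.6.21]{Del}, there are extensions $M_0'\subset M_1'$ of $M$ to the projective line such that the connection maps $M_0'$ into $M_1'\otimes\Omega^1(\Delta)$ and induces bijections
\[
M_0'((m+1)\Delta)/M_0'(m\Delta)\longrightarrow \big(M_1'((m+1)\Delta)/M_1'(m\Delta)\big)\otimes\Omega^1(\Delta),\qquad m\ge0 .
\]
Treat $\alpha$ as a variable and add $\alpha\,\mathrm dg/g$ to the connection. The determinants of these maps become polynomials in $\alpha$ that do not vanish at $0$. Let $R$ be the ring obtained from $K[\alpha]$ by inverting them. Over $R$, the cohomology of $M_\alpha$ is computed by $M_0'\to M_1'\otimes\Omega^1(\Delta)$. It consists of finitely generated $R$-modules $H^i$, on which $\nabla_t$ acts.

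Specialise $\alpha$ to an element of $k$ at which no determinant vanishes. A torsion module contributes the kernel and the cokernel of an endomorphism, and these have the same class. Hence $\mu(U,M_\alpha)$ is the alternating sum of the measures of the specialisations of the free modules $H^i/\text{torsion}$. Their connection matrices are continuous at $\alpha=0$, and lemma~\ref{lem:frob}, \textit{iii)}, concludes.
\end{proof}

From now on, $\alpha$ avoids this countable set and $\Q_p$.

\begin{lemma}\label{lem:twist}
Let $F$ be a connection with $\log$-affine vertical radii on the skeleton of an open annulus on which $g$ is invertible. On a given compact sub-annulus, and for $\alpha$ small enough, the following holds.
\begin{enumerate}[a)]
\item If $|g|$ is not constant, then $F\otimes g^\alpha$ has no vertical radius equal to $1$, and its height differs from that of $F$ by a constant.
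\item If $|g|$ is constant, then $F\otimes g^\alpha$ and $F$ are isomorphic as vertical connections.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=cy^d(1+f)$, with $y$ a coordinate and $|f|<1$. For small $\alpha$, the series $(1+f)^\alpha$ converges on the sub-annulus, so $g^\alpha\simeq y^{d\alpha}$. This proves b). If $d\ne0$, the radius of $y^{d\alpha}$ is a constant $\rho_\alpha<1$, which tends to $1$ as $\alpha$ tends to $0$. Each radius of $F$ is either identically $1$ or bounded away from $1$ on the sub-annulus. The twist replaces the former by $\rho_\alpha$ and keeps the latter.
\end{proof}

Let $B$ be a component of $U^\an\setminus\Gamma$. Let $K_B$ be its field of constants, a finite extension of $K$, and let $N_B=H^0(B,M)$. Normalise $B$ to have radius~1 and let $R_1,\dots,R_s$ be the constant radii of convergence on $B$ that are less than~1. We have an exact sequence, compatible with $\nabla_x$ and $\nabla_t$,
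\begin{equation}\label{eq:disc}
0\to N_B\otimes_{K_B}\Os_B\to M_{|B}\to M''\to0 .
\end{equation}
Here $M''$ has rank $s$. At a point of radius $\sigma>\max_iR_i$, its vertical radii are the numbers $R_i/\sigma<1$.

\begin{lemma}\label{lem:disc}
Let $B'\subset B$ be a relatively compact virtual open disc. Let $A$ be a virtual open annulus at the end of $B'$, whose skeleton lies in the region $\sigma>\max_iR_i$. Assume that both are geometrically connected over $K_B$. Then $\mu(B',M_\alpha)-\mu(A,M_\alpha)$ is defined for small $\alpha$, and tends to $\mu(N_B)$.
\end{lemma}

\begin{proof}
By theorem~\ref{thm:index}, $M''$ has index $0$ on $B'$ and on $A$. It has no solution there, since no radius equals~1, so it is acyclic. The cohomology of $N_B\otimes\Os$ on $B'$ is $N_B$, in degree~0. On $A$, both of its cohomology groups are isomorphic to $N_B$, because $H^1(A,\Os)$ is generated by a logarithmic differential, whose class is killed by $\nabla_t$. The difference is therefore $\mu(N_B)$ for the untwisted module.

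Let $c\in K_B^\times$ be the norm of the value of $g$ at a closed point of $B$ of degree $n$ over $K_B$. Then $|g^n/c-1|<1$ on $B$, and $(g^n/c)^{\alpha/n}$ converges on $B'$ for small $\alpha$. Up to isomorphism, the twist by $g^\alpha$ thus only adds $\alpha\,\partial_t(c)/(nc)$ to $\nabla_t$. We conclude by lemma~\ref{lem:frob}, \textit{iii)}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}]
At each $\xi\in S$, take $\Sigma$ so large that, for small $\eps$, the set $W_\eps$ contains no zero of $g$ and no critical value of $w$, the filtration of lemma~\ref{lem:filtration} is defined on $W_\eps$, and lemma~\ref{lem:bounds} applies to each $M_{\xi,\rho}$. We fix $\delta>0$, then choose $\eps$ small, and then $\alpha$ small. In particular, we arrange that the vertical radii of the $M_{\xi,\rho}$ are $\log$-affine on each branch of $\Lambda_{2\eps}$.

Let $V'_\xi$ be the component of $w^{-1}(W_\eps^-)$ that contains $\xi$. It is finite \'etale over $W_\eps^-$, and $\xi$ is its only point above $\eta$. Its ends lie on the edges of $\Gamma$ out of $\xi$ and in the discs $B\in\Bs_\xi$. Let $V_\xi$ be the union of $V_\xi'$ and these discs. The sets $V_\xi$ are pairwise disjoint.

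\smallskip
\emph{Step 1: localisation at the vertices.} On each bounded edge of $\Gamma$, choose a relatively compact virtual open annulus that overlaps the two adjacent sets $V_\xi$. Let $U_1$ be the union of these annuli and of the $V_\xi$. By lemma~\ref{lem:twist} and theorem~\ref{thm:index}, $M_\alpha$ has index $0$ and no solution on the annuli and on the overlaps, so it is acyclic there. By Mayer--Vietoris,
\[
H^i(U_1,M_\alpha)=\bigoplus_{\xi\in S}H^i(V_\xi,M_\alpha).
\]

The set $U_1$ is the complement of closed virtual discs around the points of $Z\cup\{\infty\}$. At its ends, $M_\alpha$ has no Robba part, and the derivatives of its height are the formal irregularities. Hence $H^0(U_1,M_\alpha)=H^0(U,M_\alpha)=0$, and the analytic index on $U_1$ equals the algebraic index on $U$. Since $\Os(U)$ is dense in $\Os(U_1)$, the map $H^1(U,M_\alpha)\to H^1(U_1,M_\alpha)$ has dense image in a separated finite-dimensional space. It is therefore surjective, hence bijective. We obtain
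\begin{equation}\label{eq:localise}
\mu(U,M_\alpha)=\sum_{\xi\in S}\mu(V_\xi,M_\alpha).
\end{equation}

\emph{Step 2: the cohomology of $V'_\xi$.} It is the cohomology on $W_\eps^-$ of the direct image of $M_\alpha$ by $w$. Since $g\in K[w]$, this direct image is filtered by the modules $M_{\xi,\rho}\otimes g^\alpha$. Let us check that theorem~\ref{thm:index} applies to them.

At an end where $|g|$ is not constant, the Robba part is zero by lemma~\ref{lem:twist}. At an end where $|g|$ is constant, the twist is trivial, and the annuli above that end lie in discs $B\in\Bs_\xi$. By \eqref{eq:disc} and theorem~\ref{thm:BP}, the Robba part is then a subquotient of a sum of Robba parts of direct images of $\Os$. Consider, over a finite extension of $K$, a finite \'etale morphism of annuli of degree $dp^e$, with $p\nmid d$. A suitable coordinate $y$ on the target has a $d$-th root on the source. So the direct image of $\Os$ contains $\bigoplus_{0\le j<d}y^{j/d}$, and this is its whole Robba part by theorem~\ref{thm:BP}. The hypothesis of theorem~\ref{thm:index} is satisfied.

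By lemma~\ref{lem:twist}, the index of $M_{\xi,\rho}\otimes g^\alpha$ on $W_\eps^-$ is $\chi_\xi(\rho)$. There is no $H^0$, since the Robba part vanishes at the end towards $\infty$. By lemma~\ref{lem:bounds}, we get
\begin{equation}\label{eq:vertex}
\mu(V'_\xi,M_\alpha)=-\sum_\rho\nu_{\xi,\rho},
\end{equation}
where $\nu_{\xi,\rho}$ is a non-negative measure of mass $-\chi_\xi(\rho)$, supported in $[\rho e^{-\delta},\rho e^\delta]$.

\smallskip
\emph{Step 3: passing to the limit.} Cover $V_\xi$ by $V'_\xi$ and one large disc $B'$ in each $B\in\Bs_\xi$. By Mayer--Vietoris and lemma~\ref{lem:disc}, the difference $\mu(V_\xi,M_\alpha)-\mu(V'_\xi,M_\alpha)$ tends to $\sum_{B\in\Bs_\xi}\mu(N_B)$ as $\alpha$ tends to $0$. Combine this with \eqref{eq:localise}, \eqref{eq:vertex} and lemma~\ref{lem:limit}. Since $\Sigma$ does not depend on $\delta$, we may finally let $\delta$ tend to $0$.
\end{proof}

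\begin{proof}[Proof of corollary~\ref{cor:split}]
Let $B\in\Bs_\xi$. Along its branch, each vertical radius of $M_{\xi,\rho}$ is a radius of $M$, so it is either $1$ or of the form $R_i/\sigma$. Let $m_\rho$ be the number of those equal to~1. The geometric branches of $B$ then contribute $-[K_B:K]\,m_\rho$ to \eqref{eq:chi}.

The filtration of lemma~\ref{lem:filtration} induces one on $N_B$. Its graded piece $N_\rho$ embeds in the solutions of $M_{\xi,\rho}$ on a thin annulus, so $\dim_{K_B}N_\rho\le m_\rho$. Equality holds, because $\sum_\rho m_\rho=\dim_{K_B}N_B$. Applying lemma~\ref{lem:bounds} at points of the branch that tend to $\xi$, we see that $N_\rho$ is pure of radius $\rho$ over $K$. Hence $\mu(N_B)=[K_B:K]\sum_\rho m_\rho\delta_\rho$. The two contributions of $B$ cancel, and only the branches of $\Gamma$ remain.
\end{proof}

\subsection{Proof of theorem~\ref{thm:B}}

We first show that the radii along curves determine the joint distribution of the radii in several directions. The use of a generic direction comes from K.~Kedlaya and L.~Xiao \cite{KX}.

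\begin{lemma}\label{lem:joint}
Let $M$ and $M'$ be connections on $X$ with the same radii. Let $\pi=(\pi_1,\dots,\pi_n):X\to\A^n$ be \'etale, let $\xi\in X^\an$ and set $H=\Hs(\pi(\xi))$. Assume that the coordinate derivations $\partial_i$ act on $H$, with $|\partial_i^m/m!|\le R_i^{-m}$. View the fibres $M(\xi)$ and $M'(\xi)$ as modules over $H$. Then, for all $r_i<R_i$,
\[
\dim_H\bigcap_iM(\xi)[\partial_i,r_i]=\dim_H\bigcap_iM'(\xi)[\partial_i,r_i].
\]
\end{lemma}

\begin{proof}
Let $H'$ be the completion of $H(c_1,\dots,c_n)$ for the Gauss norm with $|c_i|=r_i$, and let $H''$ be the completion of $H'(u)$ with $|u|=1$. Extend the $\partial_i$ so that they kill the $c_j$ and $u$. Set
\[
d_0=\sum_ic_i\partial_i\qquad\text{and}\qquad d=d_0+\partial/\partial u .
\]
Since $r_i<R_i$, the series $\sigma=\exp(-ud_0)$ defines an isometric automorphism of $H''$. It fixes $u$ and the $c_i$, and $d\circ\sigma=\sigma\circ\partial/\partial u$. Let $L=\sigma(H')$. Then $(H'',d)$ is the Gauss field in the variable $u$ over $L$, and $\pi_i=\sigma(\pi_i)+c_iu$. So $H''$ is the completed residue field at the Gauss point of a line in $\A^n_L$.

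The preimage of this line in $X_L$ is a smooth curve, and $\Hs(\xi)\otimes_HH''$ is a product of completed residue fields of points of that curve. By the hypothesis and theorem~\ref{thm:BP}, the modules $M(\xi)\otimes_HH''$ and $M'(\xi)\otimes_HH''$ have the same radii for $d$. It remains to see that, for $V=M(\xi)$ or $M'(\xi)$,
\begin{equation}\label{eq:descent}
(V\otimes_HH'')[d,1]=\Big(\bigcap_iV[\partial_i,r_i]\Big)\otimes_HH''.
\end{equation}

The left-hand side is stable under $\partial/\partial u$, which commutes with $\nabla_d$. It is also stable under $\partial/\partial c_i$, because
\[
\nabla_d^m\circ\frac{\partial}{\partial c_i}=\frac{\partial}{\partial c_i}\circ\nabla_d^m-m\,\nabla_i\nabla_d^{m-1}.
\]
The common kernel of these derivations on $H''$ is $H$. Taking a basis in reduced echelon form, we see that the left-hand side is spanned by vectors of $V$. For $v\in V$, we have
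\[
|\nabla_d^mv/m!|=\max_{|\beta|=m}r^\beta\,|\nabla^\beta v/\beta!| .
\]
If this grows subexponentially, then $v\in V[\partial_i,r_i]$ for each $i$. Conversely, on the submodule $\bigcap_iV[\partial_i,r_i]$, the operator norms $r_i^m|\nabla_i^m/m!|$ grow subexponentially, and so do their products. This proves \eqref{eq:descent}.
\end{proof}

We next express the remaining terms of theorem~\ref{thm:A} by radii of $M$.

\begin{lemma}\label{lem:H0}
Let $K'$ be a dense subfield of $K$ and let $B$ be a component of $U^\an\setminus\Gamma$. There are $\xi'\in B$ and $w\in K'(x)$, with $w(\xi')=\eta$, such that the vertically solvable part of $M(\xi')$, viewed over $E$, is isomorphic to $N_B\otimes_KE$, compatibly with $\nabla_t$. One pair $(\xi',w)$ works for any finite set of modules for which $Z$ is admissible.
\end{lemma}

\begin{proof}
View $B$ as a geometrically connected virtual disc in the line over $K_B$. Let $P\in K_B[x]$ be monic, of minimal degree $d\ge1$, with all its roots in $B$. If $\binom dj$ were a $p$-adic unit for some $0<j<d$, the $j$-th divided derivative of $P$ would also have all its roots in $B$. Hence $d$ is a power of $p$.

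Let $\xi'$ be the boundary point of a closed disc in $B$ around these roots, whose radius exceeds their mutual distances and the $R_i$. Choose $c\in k$ with $|c|=|P(\xi')|$, and $w\in K'(x)$ with $|(w-P/c)(\xi')|<1$. At each of the $[K_B:K]$ geometric points above $\xi'$, the reduction of $w$ is the $d$-th power of a coordinate. So $w(\xi')=\eta$, and the geometric residual extensions are purely inseparable. By \eqref{eq:disc} and theorem~\ref{thm:BP}, the vertically solvable part of $M(\xi')$ over $E$ has dimension $\dim_KN_B$.

The natural map $N_B\otimes_KE\to M(\xi')$ lands in this part. It is injective, since $K$ is the field of constants of $(E,\partial_w)$. It commutes with $\nabla_t$, since all lifts of $\partial_t$ act in the same way on $N_B$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:B}]
We must show that $f_+$ preserves negligible classes. We use the localisation triangle and the base change theorem \cite[\S1.7]{HTT}.

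If $f$ is an immersion, a connected curve in $Y$ may be shrunk so that it either factors through $X$ or misses it, and the claim follows by base change. Stratifying $X$, we may then assume that it is affine. In this case, $f$ is the composite of an immersion into $Y\times\A^n$ and of $n$ projections with fibre $\A^1$. By base change and extension of scalars, we are reduced to the following statement: if $f:C\times\A^1\to C$ is the projection onto a curve, $z\in C^\an$ is of type~2 and $\Ms$ is negligible, then $\mu_z(f_+\Ms)=0$.

Let $K=\Hs(z)$ and choose its coordinate $t$ in $k(C)$. After shrinking $C$, there is a divisor $Z=\{g=0\}$, finite \'etale over $C$, outside which $\Ms$ is the difference of two connections $M$ and $M'$. Since $k(C)$ is dense in $K$, we may enlarge $Z$ so that $Z_K$ is admissible for both. The class $\Ms$ is the sum of the direct image of $M-M'$ and of that of a negligible class on $Z$. The latter contributes $0$ by theorem~\ref{thm:BP}. It remains to show that $\mu(U,M)=\mu(U,M')$.

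Apply theorem~\ref{thm:A} to $M$ and $M'$, with the same vertices, the charts $w=g/c$ and the same sets $\Sigma$. We compare the two formulas term by term. Recall that the points of $U^\an$ are points of the analytified surface, with the same completed residue fields.

Fix $\xi\in S$ and let $G$ and $G'$ be the two modules over $\Os_\eta$. Let $r\in(0,1)$ be different from all their horizontal radii. Choose $\eps$ small, with $e^{-\eps}>r$, and let $\zeta\in\Lambda_\eps$. By lemma~\ref{lem:bounds}, the spectral norm of $\nabla_t$ on $G_{>r}(\zeta)$ is less than $\omega/r$. By the same lemma, every vector outside $G_{>r}(\zeta)$ grows at a rate greater than $\omega/r$. Hence
\[
G(\zeta)[\partial_t,r]=G_{>r}(\zeta),
\]
and likewise for $G'$. Now $G(\zeta)$ is the sum of the fibres of $M$ at the points above $\zeta$ near $\xi$. At each of these, lemma~\ref{lem:joint} applies to $\pi=(t,w)$. We may take $R_1=e^{-\eps}$, by \eqref{eq:taylor}, and for $R_2$ the radius of the point $\zeta$. It follows that
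\[
\dim G_{>r}(\zeta)[\partial_w,r_2]=\dim G'_{>r}(\zeta)[\partial_w,r_2]\qquad\text{for all }r_2<R_2 .
\]
Thus $G_{>r}$ and $G'_{>r}$ have the same rank and the same vertical radii on $\Lambda_\eps$. Taking differences for consecutive values of $r$, we find that the numbers $\chi_\xi(\rho)$ agree for $M$ and $M'$.

Finally, let $B\in\Bs_\xi$ and choose $(\xi',w)$ by lemma~\ref{lem:H0}, with $K'=k(C)$. For $r<1$ and $r_2<1$ close to~1, the number of radii of $H^0(B,M)$ that are at least $r$ is the dimension over $E$ of
\[
M(\xi')[\partial_t,r]\cap M(\xi')[\partial_w,r_2].
\]
By lemma~\ref{lem:joint}, it is the same for $M'$. Hence $\mu(H^0(B,M))=\mu(H^0(B,M'))$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:C}}

We will identify $\dim H^i_\lambda(V,M)$ with the dimension of the solvable part of a Gauss--Manin connection. Twisting by an exponential does not preserve negligible classes, so we replace the exponential by Kummer covers of degree $p$.

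Let $\Omega$ now be the completion of $k(\tau_1,\dots,\tau_n)$ for the Gauss norm with $|\tau_i|=R$, where $R=|p|\omega$. Let $D$ be the ring of differential operators over $\Omega$ in the derivations $\partial_i=\partial/\partial\tau_i$. For $r<R$, let $D_r$ be its completion for the algebra norm
\[
\Big|\sum_\beta a_\beta\,\partial^\beta/\beta!\Big|=\max_\beta|a_\beta|\,r^{-|\beta|},
\]
and set $D^\dagger=\bigcup_{r<R}D_r$. For a $D$-module $N$ of finite dimension over $\Omega$, set $N^{\mathrm{sol}}=\bigcap_iN[\partial_i,R]$. This is an exact functor. In one variable, the following lemma goes back to Robba \cite{Rob75}.

\begin{lemma}\label{lem:dagger}
The complex $D^\dagger\otimes^{\mathbf L}_DN$ is concentrated in degree~0, where it has the same dimension as $N^{\mathrm{sol}}$.
\end{lemma}

\begin{proof}
Choose a basis of $N$ and let $A_i$ be the matrices of the connection. The complex is the Koszul complex of the right multiplications by $\partial_i-A_i$ on a power of $D^\dagger$. By d\'evissage, we may assume either that $N=N^{\mathrm{sol}}$, or that $N[\partial_i,r]=0$ for some $i$ and some $r<R$.

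In the first case, the connection has a fundamental solution on the generic open polydisc of radius $R$. The space $D^\dagger$ is the dual of the space of functions on this polydisc. The transpose of the multiplication by the solution identifies our complex with that of the trivial connection, for which the claim is immediate.

In the second case, let $D_{r,i}$ be the closed subalgebra of $D_r$ generated by $\Omega$ and $\partial_i$. Consider the quotient of $D_{r,i}^{\dim N}$ by the closure of the left multiples of $\partial_i-A_i$. The image of $N$ is dense in it, so it is a quotient of $N$. On it, we have $|\partial_i^m/m!|\le r^{-m}$, so it is zero. Hence some left multiple of $\partial_i-A_i$ is close to the identity, and $\partial_i-A_i$ has a left inverse. The same argument for the dual of $N$, followed by the isometric anti-involution $\partial_i\mapsto-\partial_i$, gives a right inverse. The Koszul complex is therefore acyclic.
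\end{proof}

Let $y_1,\dots,y_n$ be the coordinates on $\A^n$. Let $\alpha_i\in\{1/p,\dots,(p-1)/p\}$ and set
\[
e_\alpha=\prod_i(1-\tau_iy_i)^{\alpha_i},\qquad
\Es=\Omega\big[y_i,(1-\tau_iy_i)^{-1}\big]\,e_\alpha,\qquad
\Es^\dagger=\Omega\langle y\rangle^\dagger\,e_\alpha,
\]
where $\Omega\langle y\rangle^\dagger$ is the ring of overconvergent functions on the closed unit polydisc. With $v_i=-y_i/(1-\tau_iy_i)$, we have
\begin{equation}\label{eq:euler}
\frac{\partial^\beta e_\alpha}{\beta!}=\binom\alpha\beta v^\beta e_\alpha,
\qquad\text{and}\qquad
\Big|\binom{\alpha_i}m\Big|=\frac{1}{|p^m\,m!|}.
\end{equation}
The last quantity is at most $R^{-m}$, and its $m$-th root tends to $1/R$. Hence $D_r$ acts on the sections that converge for $|y_i|\le s$, whenever $1<s<R/r$. So $\Es^\dagger$ is a $D^\dagger$-module. The action commutes with the $y_i$ and the $\partial/\partial y_i$.

\begin{lemma}\label{lem:kernel}
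The natural map $D^\dagger\otimes_D^{\mathbf L}\Es\to\Es^\dagger$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, $De_\alpha=\Omega[v]e_\alpha$ is free over $D$, and $D^\dagger$ maps bijectively onto $\Omega\langle v\rangle^\dagger e_\alpha=\Es^\dagger$. It remains to show that $D^\dagger\otimes^{\mathbf L}_D(\Es/De_\alpha)=0$.

Let $u_i=1-\tau_iy_i$. Then $\Es=\Omega[u^{\pm1}]e_\alpha$ and $De_\alpha=\Omega[u^{-1}]e_\alpha$, and
\[
\partial_i(u_i^le_\alpha)=\frac{l+\alpha_i}{\tau_i}\,(u_i^l-u_i^{l-1})\,e_\alpha .
\]
Filtering by the positive exponents of the $u_i$, we see that $\Es/De_\alpha$ has an exhaustive filtration whose graded pieces are of the form
\[
D\Big/\sum_{i\in I}D\Big(\partial_i-\frac{l_i+\alpha_i}{\tau_i}\Big),\qquad I\ne\emptyset,\quad l_i\ge1 .
\]
Since $l_i+\alpha_i\notin\Z_p$, these operators are invertible in $D^\dagger$, by the proof of lemma~\ref{lem:dagger}. Their Koszul complexes over $D^\dagger$ are acyclic.
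\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:C}]
Both $\Es$ and $\Es^\dagger$ are flat over $k[y]$. So lemma~\ref{lem:kernel} remains true after tensoring over $k[y]$ with each term of the de Rham complex of $M$. By lemma~\ref{lem:dagger}, the overconvergent cohomology of $M\otimes e_\alpha$ on $V_\Omega$ has dimension $\dim(N^i_\alpha)^{\mathrm{sol}}$ in degree $i$. Here $N^i_\alpha$ is the Gauss--Manin connection of $M\otimes e_\alpha$, extended to $\Omega$, for the projection
\[
X'=\Big\{\prod_j(1-\tau_j\varphi_j)\ne0\Big\}\subset X\times\A^n\longrightarrow\A^n .
\]

Set $\lambda_j=-\alpha_j\tau_j$. Then $|\lambda_j|=\omega$, and $\Omega$ is the field of the statement. The series
\[
(1-\tau_jy_j)^{\alpha_j}\exp(-\lambda_jy_j)=\exp\Big(-\alpha_j\sum_{l\ge2}\frac{(\tau_jy_j)^l}{l}\Big)
\]
is an overconvergent unit, since $|\alpha_j\tau_j^l/l|\le\omega^l$. Hence, for every $\alpha$,
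\[
\dim H^i_\lambda(V,M)=\dim(N^i_\alpha)^{\mathrm{sol}},
\]
and this is finite.

For $I\subset\{1,\dots,n\}$, let $\pi_I$ be the finite \'etale cover of $X'$ obtained by adjoining the $p$-th roots of $1-\tau_j\varphi_j$ for $j\in I$. In $K_0(X')$, we have
\[
\sum_\alpha\,[M\otimes e_\alpha]=\sum_I(-1)^{n-\#I}\,[\pi_{I+}\pi_I^*M].
\]
By theorem~\ref{thm:B}, the direct images on $\A^n$ of this class and of its analogue for $M'$ have the same radii. On a dense open subset, they are differences of connections. By lemma~\ref{lem:joint}, with the $r_j$ close to $R$, the number $\sum_{\alpha,i}(-1)^i\dim(N^i_\alpha)^{\mathrm{sol}}$ is then the same for $M$ and $M'$. This number is $(p-1)^n$ times the index.
\end{proof}

\begin{thebibliography}{PP15b}

\bibitem[AM15]{AM} T.~Abe and A.~Marmora, \emph{Product formula for $p$-adic epsilon factors}, J. Inst. Math. Jussieu 14 (2015).

\bibitem[Bal10]{Bal} F.~Baldassarri, \emph{Continuity of the radius of convergence of differential equations on $p$-adic analytic curves}, Invent. Math. 182 (2010).

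\bibitem[BP20]{BP} V.~Bojkovi\'c and J.~Poineau, \emph{Pushforwards of $p$-adic differential equations}, Amer. J. Math. 142 (2020), arXiv:1703.04188.

\bibitem[CM00]{CM} G.~Christol and Z.~Mebkhout, \emph{Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques III}, Ann. of Math. 151 (2000).

\bibitem[CM22]{CM22} G.~Christol and Z.~Mebkhout, \emph{A relative theory of $p$-adic differential equations}, lecture slides, Padova, 2022.

\bibitem[Del70]{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, 1970.

\bibitem[DGS94]{DGS} B.~Dwork, G.~Gerotto and F.~Sullivan, \emph{An introduction to $G$-functions}, Ann. of Math. Studies 133, 1994.

\bibitem[DR77]{DR} B.~Dwork and P.~Robba, \emph{On ordinary linear $p$-adic differential equations}, Trans. Amer. Math. Soc. 231 (1977).

\bibitem[HTT08]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, 2008.

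\bibitem[Ill81]{Ill} L.~Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e, d'apr\`es Deligne}, Ast\'erisque 82--83 (1981).

\bibitem[Kat16]{Kat} H.~Kato, \emph{Wild ramification and restrictions to curves}, arXiv:1611.07642.

\bibitem[Ked10]{Ked10} K.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge Stud. Adv. Math. 125, 2010.

\bibitem[Ked15]{Ked15} K.~Kedlaya, \emph{Local and global structure of connections on nonarchimedean curves}, Compos. Math. 151 (2015).

\bibitem[Ked16]{Ked16} K.~Kedlaya, \emph{Convergence polygons for connections on nonarchimedean curves}, in Nonarchimedean and tropical geometry, Springer, 2016, arXiv:1505.01890.

\bibitem[KX10]{KX} K.~Kedlaya and L.~Xiao, \emph{Differential modules on $p$-adic polyannuli}, J. Inst. Math. Jussieu 9 (2010).

\bibitem[Lau87]{Lau} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

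\bibitem[PP15a]{PPpot} J.~Poineau and A.~Pulita, \emph{Continuity and finiteness of the radius of convergence of a $p$-adic differential equation via potential theory}, J. reine angew. Math. 707 (2015).

\bibitem[PP15b]{PP2} J.~Poineau and A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic differential equation II}, Acta Math. 214 (2015).

\bibitem[PP]{PP5} J.~Poineau and A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic differential equation V: local index theorems}, arXiv:1309.3940, and its sequel on global index theorems.

\bibitem[Pul15]{Pul} A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic differential equation I}, Acta Math. 214 (2015).

\bibitem[Rob75]{Rob75} P.~Robba, \emph{On the index of $p$-adic differential operators I}, Ann. of Math. 101 (1975).

\bibitem[Rob85]{Rob85} P.~Robba, \emph{Indice d'un op\'erateur diff\'erentiel $p$-adique IV}, Ann. Inst. Fourier 35 (1985).

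\bibitem[Rou07]{Rou} C.~Roucairol, \emph{Formal structure of direct image of holonomic $\mathscr D$-modules of exponential type}, Manuscripta Math. 124 (2007).

\bibitem[SY16]{SY} T.~Saito and Y.~Yatagawa, \emph{Wild ramification determines the characteristic cycle}, arXiv:1604.01513.

\bibitem[Vid04]{Vid} I.~Vidal, \emph{Th\'eorie de Brauer et conducteur de Swan}, J. Algebraic Geom. 13 (2004).

\bibitem[Yat16]{Yat} Y.~Yatagawa, \emph{Having the same wild ramification is preserved by the direct image}, arXiv:1611.01966.

\end{thebibliography}

\end{document}
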